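\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Proof}{\noindent{\it Proof.} -- }

\begin{document}

\title{The discrete spectrum in the three-particle\\ Hubbard model is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider three electrons in the Hubbard model on a $\Z^3$-periodic graph. We construct one such model, with finite-range hopping and rational coefficients, which depends polynomially on a parameter $\lambda$ and has the following property. For $\lambda=1/k$, the number of eigenvalues below the essential spectrum equals the cardinality of the $k$-th recursively enumerable set. Hence no algorithm decides whether a three-particle lattice system has a bound state, or whether it has infinitely many. A finite number of bound states admits no computable estimate, and an infinite sequence of them may approach the threshold faster than any given computable sequence. We also prove undecidability for a Friedrichs model and for three identical particles in $\R^3$ with a separable pair interaction.
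\end{abstract}

\section{Introduction}

In the Friedrichs model, smoothness and decay of the kernel force the discrete spectrum to be finite \cite{F}. Yafaev \cite{Y3} studied a singular version of this model, with kernels of Fourier type, in which the positive and negative parts of the perturbation compete. He obtained a complete answer. The negative spectrum is infinite if the coupling constant exceeds an explicit value in modulus. Otherwise it consists of an explicit number of eigenvalues, which depends on the sign of the coupling but not on its size. He also pointed out the analogy with the three-body problem.

There the same question has a long history. Three particles with short-range forces may have infinitely many bound states \cite{E}. We call this the Efimov effect, whatever its mechanism. For local potentials in $\R^3$, the conditions for its presence and absence are expressed through the two-particle subsystems \cite{Y1,Y2}. The number of eigenvalues at a distance larger than $\delta$ from the threshold then grows as $|\ln\delta|$, see \cite{S}. For fermions in the plane the law $\ln|\ln\delta|$ appears \cite{G}. For particles on a lattice (see the surveys \cite{Ma,Mo}) there is no Galilean invariance, and the question has been treated model by model. We refer to \cite{L1,ALM}, to the recent paper \cite{L2}, and to \cite{I,OS} for numerical studies of Hubbard models with several bands. One would like to have a general criterion of finiteness and, when it is satisfied, an estimate of the number of bound states.

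We prove that neither exists. Let $\Gamma=\Z^d\times F$, where $F$ is a finite set. Let $h$ be a real symmetric $\Z^d$-periodic matrix of finite range on $\Gamma$, and let $U$ be a real periodic function on $\Gamma$. The Hubbard Hamiltonian \cite{Li} of two electrons with spin up and one with spin down is
\begin{equation}
{\bf H}=h_1+h_2+h_3+U(\xi_3)\,(\delta_{\xi_1,\xi_3}+\delta_{\xi_2,\xi_3}).
\label{eq:H}\end{equation}
It acts on functions $\Psi(\xi_1,\xi_2,\xi_3)$ in $\ell^2(\Gamma^3)$ which are antisymmetric in $\xi_1,\xi_2$, and $h_j$ is $h$ acting in the variable $\xi_j$. Fixing the total quasi-momentum $K$, we obtain an operator $H(K)$. By bound states we mean its eigenvalues below the essential spectrum, counted with multiplicity. If $h$ and $U$ are rational, the system is described by finitely many integers.

Our main result (Theorem~\ref{main}) attaches such a system to a computing machine. The bound states correspond to the inputs on which the machine stops. Up to bounded factors, their binding energies are determined by these inputs and the running times. As in \cite{Y3}, their number results from a competition of repulsion and attraction, and it does not depend on a small coupling constant.

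For $d\geq3$, a universal machine yields one graph, one function $U$ and a matrix $h$ depending quadratically on $\lambda$. At $\lambda=1/k$ the number of bound states equals the cardinality of the $k$-th recursively enumerable set, for all $K$. Thus the existence of a bound state is equivalent to the halting problem, and the Efimov effect is strictly harder. There is no computable estimate of the Bargmann or Cwikel--Lieb--Rozenblum type, even for systems known to have a finite discrete spectrum. The counting function may tend to infinity more slowly than every iterated logarithm. Both problems are undecidable also for $d=2$. Three is the least possible number of particles for the statements about finiteness, since for two electrons the interaction has rank at most $|F|$ at each quasi-momentum.

These results can be compared with the undecidability of the spectral gap \cite{CPW,BCLP}, which concerns the thermodynamic limit of spin systems. They should also be distinguished from the results of \cite{CH} on the discrete spectrum of general operators, where the input is an infinite matrix. Here there are three particles and finitely many coefficients. The closest works in method are those of Gamarnik \cite{Ga}, who embedded counter machines in random walks on an orthant, and of Grabowski \cite{Gr}, who embedded Turing machines in the kernel problem for a group ring. The idea of recording a computation in a null vector of a sum of squares goes back to Feynman and Kitaev \cite{KSV}. The construction of a flat band as the kernel of such a sum is familiar from the work of Mielke and Tasaki, see \cite{T}. Our new ingredient is an exact two-electron bound state whose tail tests the counters for zero. We also need an estimate which controls all other states of the system.

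Our systems are specially constructed. The function $U$ takes both signs, and the threshold is formed by flat bands. We make no claim about constant $U$, about $d=1$, or about local potentials in $\R^3$.

Section 2 translates a machine into a pair of quadratic forms and contains an abstract theorem on counting eigenvalues. The Hubbard model is studied in Section 3. In Section 4 the same forms are applied to the Friedrichs model and to three particles in $\R^d$.

\section{Counter machines and quadratic forms}

{\bf 1.}
Let $d\geq2$ and $\N=\{0,1,\ldots\}$. We denote by $e_1,\ldots,e_d$ the standard basis of $\Z^d$ and put $|x|=\sum|x_j|$. A {\it machine with $d$ counters} has a finite set $Q$ of states, including an initial state $q_0$ and a final state $q_f\neq q_0$. Its configurations are the pairs $c=(q,x)\in Q\times\N^d$. Every state $q\neq q_f$ carries one instruction, which defines the next configuration $\tau c$. An instruction has either the form $\tau(q,x)=(q',x+e_i)$ or the form
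\[
\tau(q,x)=(q',x-e_i)\quad\text{if } x_i\geq1,\qquad \tau(q,x)=(q'',x)\quad\text{if } x_i=0 .
\]
Here $i,q',q''$ depend on $q$ only. Configurations with $q=q_f$ are called final and have no successor.

For $n,k\in\N$ we start the machine at $c_{n,k}=(q_0,ne_1+ke_2)$ and denote by $T(n,k)\leq\infty$ the number of steps it makes. Put
\[
W_k=\{n\in\N:\ T(n,k)<\infty\},
\]
and let $\hat c_{n,k}$ be the final configuration reached if $n\in W_k$.

\begin{definition}
A machine is called separating if the configurations $\hat c_{n,k}$ are different for different pairs $(n,k)$. A separating machine is called universal if $W_0,W_1,\ldots$ is the standard enumeration of the recursively enumerable sets.
\end{definition}

We use the following results of Minsky \cite[Chapters 11 and 14]{Mi}. Every partial recursive function is computed by a machine with some number $r$ of counters. It is undecidable whether a counter machine started with empty counters stops. Finally, a machine with $r$ counters $y_1,\ldots,y_r$ is simulated by a machine with two counters which holds the pair $(p_1^{y_1}\cdots p_r^{y_r},0)$, where $p_i$ is the $i$-th prime. The simulation consists only of multiplications by $p_i$, tests of divisibility by $p_i$ and divisions by $p_i$. Hence an additional factor prime to $p_1\cdots p_r$ is carried along unchanged.

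\begin{lemma}\label{minsky}
$1^0$ For $d\geq3$ there exists a universal machine.

$2^0$ From any counter machine $\Theta$ one can effectively construct a separating machine with two counters such that $W_1=\N$ if $\Theta$ stops when started with empty counters, and $W_1=\emptyset$ otherwise.
\end{lemma}
\Proof
$1^0$ Using the third counter for multiplications, replace $n$ by $2n+1$ and double this number $k$ times while emptying the second counter. Now a single counter holds $m=2^k(2n+1)$, and the others are empty. A loop of the same kind produces $2^m$. It remains to simulate a machine which computes the partial recursive function equal to $m$ if $n$ belongs to the $k$-th recursively enumerable set, and undefined otherwise. The final configuration determines $m$, and hence $(n,k)$.

$2^0$ Let $\Theta$ have $r$ counters. The new machine enters an infinite loop unless $k=1$. If $k=1$, it empties the second counter, replaces $n$ by $1+np_1\cdots p_r$ and simulates $\Theta$. This factor, and hence $n$, can be read from the final configuration. $\quad\Box$

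\medskip
{\bf 2.}
Let us fix a separating machine and an integer $k\geq1$. We split the instructions into {\it rules} $\alpha=(q,q',e,C_\alpha)$, meaning that $\tau(q,x)=(q',x+e)$ for $x\in C_\alpha$. The set $C_\alpha$ is $\N^d$, or its part where $x_i\geq1$, or its part where $x_i=0$. Every non-final configuration is governed by exactly one rule. For $u$ in the space ${\cal L}=\ell^2(Q\times\Z^d)$ and $x\in\Z^d$, we set
\begin{equation}
(R_\alpha u)(x)=u(q,x)-\tfrac14u(q',x+e),\qquad w_\alpha(x)=2^{-|x|}{\bf 1}_{C_\alpha}(x).
\label{eq:R}\end{equation}
We add two more indices $\flat$ and $\sharp$. Let $C_\flat=\N e_1+\N e_2$ and
\begin{equation}
R_\flat u=R_\sharp u=u(q_0,\cdot),\qquad w_\flat(x)=2^{-|x|}{\bf 1}_{C_\flat}(x),\qquad w_\sharp(x)=(x_2-k)w_\flat(x).
\label{eq:R1}\end{equation}
Below $\alpha$ runs over the set ${\cal A}$ which consists of all rules, $\flat$ and $\sharp$. Note that the operators $R_\alpha$ commute with translations and that only $w_\sharp$ depends on $k$. We define compact operators $A$ and $B$ by
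\[
Au=(w_\alpha R_\alpha u)_{\alpha\neq\flat},\qquad Bu=w_\flat R_\flat u .
\]
Finally, let $G:{\cal L}\to\ell^2(W_k)$ be given by
\[
(Gu)_n=\mu_n\,u(\hat c_{n,k}),\qquad \mu_n=2^{-k-n-2T(n,k)}.
\]
Denote by $l_1\leq l_2\leq\cdots$ the numbers $n+2T(n,k)$, $n\in W_k$, listed with repetitions. Since the machine is separating, $G$ is a compact operator of rank $|W_k|$, and its non-zero singular values are $2^{-k-l_j}$.

The next two lemmas show that $G$ measures exactly the failure of $A$ to dominate $B$.

\begin{lemma}\label{upper}
For all $u\in{\cal L}$,
\begin{equation}
\|Bu\|\leq5\|Au\|+\|Gu\|.
\label{eq:AB}\end{equation}
\end{lemma}
\Proof
If $x_2\neq k$, then $w_\flat(x)\leq|w_\sharp(x)|$. Hence the restriction of $Bu$ to such points has norm at most $\|Au\|$. The remaining values of $Bu$ are $2^{-n-k}u(c_{n,k})$, $n\in\N$. For a non-final configuration $c=(q,x)$, put
\[
a(c)=2^{-|x|}\bigl(u(c)-\tfrac14u(\tau c)\bigr).
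\]
By (\ref{eq:R}), $\sum_c|a(c)|^2\leq\|Au\|^2$. For $c=c_{n,k}$ and $T=T(n,k)$ we have the identity
\[
u(c)=\sum_{0\leq t<T}4^{-t}\bigl(u(\tau^tc)-\tfrac14u(\tau^{t+1}c)\bigr)+4^{-T}u(\hat c_{n,k}).
\]
Since $u$ is bounded, it holds also for $T=\infty$, with the last term omitted. The sum of the counters in $\tau^tc_{n,k}$ is at most $n+k+t$. Therefore
\[
2^{-n-k}|u(c_{n,k})|\leq\sum_{0\leq t<T(n,k)}2^{-t}|a(\tau^tc_{n,k})|+|(Gu)_n|,
\]
where $(Gu)_n=0$ for $n\notin W_k$. In $t$ steps the first counter changes by at most $t$. So, for fixed $t$, at most $2t+1$ values of $n$ give the same configuration $\tau^tc_{n,k}$. By the triangle inequality, the $\ell^2$-norm in $n$ of the sum over $t$ does not exceed
\[
\sum_{t\geq0}2^{-t}(2t+1)^{1/2}\|Au\|\leq\sum_{t\geq0}2^{-t}(t+1)\|Au\|=4\|Au\| .\quad\Box
\]

\begin{lemma}\label{lower}
There exist functions $u_n\in{\cal L}$, $n\in W_k$, with disjoint supports such that
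\[
Au_n=0,\qquad Bu_n=\mu_n\delta_{ne_1+ke_2},\qquad 1\leq\|u_n\|\leq C_0,
\]
where $C_0$ depends only on $|Q|$ and $d$.
\end{lemma}
\Proof
Set $u_n(c)=4^{-t}$ if $c$ is a configuration with $\tau^tc=\hat c_{n,k}$, and $u_n=0$ at all other points of $Q\times\Z^d$. The number $t$ is unique because $\hat c_{n,k}$ has no successor. At most $|Q|(2t+1)^d$ configurations correspond to a given $t$, which gives the bound on the norm. By construction, $u_n(c)=\frac14u_n(\tau c)$ for every non-final $c$. Hence $w_\alpha R_\alpha u_n=0$ for all rules $\alpha$. Since the machine is separating, the supports are disjoint, and $c_{n,k}$ is the only one of the configurations $c_{n',k'}$ in the support of $u_n$. This gives $w_\sharp R_\sharp u_n=0$ and the formula for $Bu_n$. $\quad\Box$

\medskip
{\bf 3.}
In the Hubbard model, $A$ and $B$ will describe the repulsion and the attraction on the threshold subspace only. The interaction does not leave this subspace invariant, and the binding energies have no computable lower bound. So we cannot use a perturbation expansion with a remainder. Instead we absorb the coupling with the other states by means of (\ref{eq:AB}).

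\begin{theorem}\label{abs}
Let $H_0$ be a bounded self-adjoint operator with spectrum in $\{0\}\cup[1/2,\infty)$, and let $J:{\cal L}\to\Ker H_0$ be a bounded bijection. Suppose that orthogonal projections $P_\pm$ satisfy
\begin{equation}
\|P_+Ju\|=\kappa\|Au\|,\qquad\|P_-Ju\|=\kappa\|Bu\|,\qquad u\in{\cal L},
\label{eq:P}\end{equation}
for some $\kappa>0$. Let $0<\gamma\leq1/216$. Then the essential spectrum of $H=H_0+P_+-\gamma P_-$ begins at $0$, and $H$ has exactly $|W_k|$ negative eigenvalues $E_1\leq E_2\leq\cdots$. Moreover,
\begin{equation}
C_0^{-2}\|J\|^{-2}\,\gamma\kappa^24^{-k-l_j}\leq-E_j\leq3\|J^{-1}\|^2\,\gamma\kappa^24^{-k-l_j}.
\label{eq:E}\end{equation}
\end{theorem}
\Proof
Let $\Pi$ be the orthogonal projection onto $\Ker H_0$. Write an arbitrary vector as $\Psi=Ju+\Psi'$, where $u=J^{-1}\Pi\Psi$. It follows from (\ref{eq:P}) and (\ref{eq:AB}) that
\[
\|P_-\Psi\|\leq5\|P_+Ju\|+\kappa\|Gu\|+\|\Psi'\|\leq5\|P_+\Psi\|+6\|\Psi'\|+\kappa\|Gu\|.
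\]
Consequently,
\[
(H\Psi,\Psi)\geq(\tfrac12-108\gamma)\|\Psi'\|^2+(1-75\gamma)\|P_+\Psi\|^2-3\gamma\kappa^2\|Gu\|^2
\geq-3\gamma\kappa^2\|GJ^{-1}\Pi\Psi\|^2 .
\]
Since $G$ is compact, the negative spectrum of $H$ is discrete. By the minimax principle, it contains at most $|W_k|$ eigenvalues, and they satisfy the upper bound in (\ref{eq:E}).

On the other hand, let $\Psi=J\sum\beta_nu_n$ be a finite sum. By Lemma~\ref{lower},
\[
(H\Psi,\Psi)=-\gamma\kappa^2\sum\mu_n^2|\beta_n|^2,\qquad\|\Psi\|^2\leq C_0^2\|J\|^2\sum|\beta_n|^2 .
\]
For any finite $j\leq|W_k|$, we keep here the $j$ indices with the largest $\mu_n$. The minimax principle shows that $E_j$ exists and satisfies the lower bound in (\ref{eq:E}).

Finally, the operator $HJ=P_+J-\gamma P_-J$ is compact by (\ref{eq:P}). So $J$ maps any orthonormal sequence of ${\cal L}$ to a singular sequence for $H$ at the point $0$. $\quad\Box$

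\section{The Hubbard model}

{\bf 1.}
The operator $H(K)$, $K\in\R^d/2\pi\Z^d$, is given by expression (\ref{eq:H}) on functions which are antisymmetric in $\xi_1,\xi_2$, satisfy
\begin{equation}
\Psi(\xi_1+y,\xi_2+y,\xi_3+y)=e^{i\langle K,y\rangle}\Psi(\xi_1,\xi_2,\xi_3),\qquad y\in\Z^d,
\label{eq:K}\end{equation}
and are square summable over $\Gamma^3/\Z^d$. The operator ${\bf H}$ is the direct integral of the operators $H(K)$. The main result of the paper is the following.

\begin{theorem}\label{main}
Let $d\geq2$. From a separating machine with $d$ counters one can effectively construct a finite set $F$, rational symmetric periodic matrices $h^{(0)},h^{(1)},h^{(2)}$ of finite range on $\Z^d\times F$, and a periodic function $U$ with values in $\{-3,-\gamma,0,1,6\}$, which have the following property. Let
\[
h=h^{(0)}+\lambda h^{(1)}+\lambda^2h^{(2)},\qquad\lambda=1/k,\quad k=1,2,\ldots,
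\]
and let $0<\gamma\leq1/216$. Then, for every $K$, the essential spectrum of $H(K)$ begins at $1/4$, and $H(K)$ has exactly $|W_k|$ eigenvalues $E_1(K)\leq E_2(K)\leq\cdots$ below this point. They satisfy
\begin{equation}
C^{-1}\gamma k^{-2}4^{-k-l_j}\leq1/4-E_j(K)\leq C\gamma k^{-2}4^{-k-l_j},
\label{eq:main}\end{equation}
where $C$ depends only on the machine.
\end{theorem}

Let us describe the idea. Two electrons form a bound pair which cannot move. The wave function of the pair has a tail with components proportional to the weights $w_\alpha$. The third electron occupies a flat band, whose states have the components $R_\alpha u$. Where the tail meets the third electron, the on-site interaction sees the products $w_\alpha R_\alpha u$.

\medskip
{\bf 2.}
The pair is bound on a ``molecule'' which consists of two sites $a,b$. We put
\begin{equation}
M=\begin{pmatrix}3&-4\\-4&9\end{pmatrix},\quad U(a)=-3,\quad U(b)=6,\quad
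s=\begin{pmatrix}2\\1\end{pmatrix},\quad\Phi^{0}=\begin{pmatrix}8&3\\3&1\end{pmatrix}.
\label{eq:M}\end{equation}
Here $M$ is the one-particle Hamiltonian of the molecule, and $\Phi^0$ is regarded as an element of $\C^2\otimes\C^2$.

\begin{lemma}\label{mol}
The Hubbard Hamiltonian of the molecule has the following eigenvalues.

$1^0$ For one electron they are $1$ and $11$, and $Ms=s$.

$2^0$ For two electrons with equal spins the eigenvalue is $12$. For opposite spins the eigenvalues are $0$, $12$ and $(39\pm\sqrt{193})/2$. The eigenvalue $0$ is simple, with eigenvector $\Phi^0$.

$3^0$ For three electrons they are $11$ and $28$.
\end{lemma}
\Proof
Part $1^0$ is immediate. The antisymmetric function of two variables has energy $\operatorname{tr}M=12$. On symmetric functions, in the basis $aa$, $(ab+ba)/\sqrt2$, $bb$, the Hamiltonian is
\[
\begin{pmatrix}3&-4\sqrt2&0\\-4\sqrt2&12&-4\sqrt2\\0&-4\sqrt2&24\end{pmatrix}.
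\]
Its characteristic polynomial is $z(z^2-39z+332)$, and it annihilates the vector $(8,3\sqrt2,1)$, which represents $\Phi^0$. In part $3^0$ the electrons with spin up occupy both sites. So the Hamiltonian reduces to the matrix $12+M+\operatorname{diag}(-3,6)$. $\quad\Box$

\medskip
Now we define the model. Let
\[
F=\{a,b\}\cup Q\cup({\cal A}\times\{+,-\}).
\]
We keep the values (\ref{eq:M}) of $U$ at $a$ and $b$, and set
\[
U(q)=0\ \ (q\in Q),\qquad U(\alpha,\pm)=1\ \ (\alpha\neq\flat),\qquad U(\flat,\pm)=-\gamma .
\]
A function $\varphi\in\ell^2(\Gamma)$ is described by its restriction $m=(m_a,m_b)$ to the molecules, its restriction $u\in{\cal L}$ to the sites of type $Q$, and the functions
\[
g_\alpha(x)=\varphi(x,\alpha,+)+\varphi(x,\alpha,-),\qquad f_\alpha(x)=\varphi(x,\alpha,+)-\varphi(x,\alpha,-).
\]
We have $\|\varphi\|^2=\|m\|^2+\frac12\|g\|^2+\|u\|^2+\frac12\|f\|^2$. Thus $\ell^2(\Gamma)={\mathfrak g}\oplus{\mathfrak f}$, where ${\mathfrak g}$ is the subspace $u=f=0$ and ${\mathfrak f}$ is the subspace $m=g=0$.

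Let $(S_jv)(x)=v(x-e_j)$ and
\[
D=\prod_{j=1}^d(2-S_j)^2,\qquad\text{so that}\qquad\|v\|\leq\|Dv\|\leq9^d\|v\|.
\]
Each weight $w_\alpha$ is a product of sequences of one variable, or, for $\alpha=\sharp$, a linear combination of two such products. The generating functions of these sequences are
\[
1,\qquad\frac2{2-z},\qquad\frac z{2-z},\qquad\frac{2z}{(2-z)^2}.
\]
Hence $Dw_\alpha$ is an integer-valued function supported in $\{0,1,2\}^d$. Let $D_\alpha$ be the convolution with it. For $\varepsilon>0$ we introduce the finite-range operators
\[
L\varphi=\bigl(Dg_\alpha-\varepsilon D_\alpha(m_a-2m_b)\bigr)_{\alpha\in{\cal A}}\ \text{ on }{\mathfrak g},\qquad
\Lambda\varphi=(f_\alpha-R_\alpha u)_{\alpha\in{\cal A}}\ \text{ on }{\mathfrak f},
\]
with values in $\ell^2({\cal A}\times\Z^d)$. Let $h'$ be the operator $(m,g)\mapsto(Mm,-g)$ in ${\mathfrak g}$. The hopping matrix is
\begin{equation}
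h=h_{\mathfrak g}\oplus h_{\mathfrak f},\qquad h_{\mathfrak g}=h'+L^*L,\qquad h_{\mathfrak f}=\tfrac14+\Lambda^*\Lambda .
\label{eq:h}\end{equation}

Denote by $h^0_{\mathfrak g}$ the operator $h_{\mathfrak g}$ for $\varepsilon=0$. It does not couple the molecules with each other or with the components $g$. On these components its form is $\|Dg\|^2-\frac12\|g\|^2\geq\frac12\|g\|^2$. Therefore $h^0_{\mathfrak g}\geq1$.

We take $\varepsilon=\varepsilon_0\lambda$, where $\lambda=1/k$. Then $\varepsilon w_\sharp=\varepsilon_0(\lambda x_2-1)w_\flat$. So all the operators $\varepsilon D_\alpha$ are affine functions of $\lambda$, and their norms are at most $C(d)\varepsilon_0$. Hence one can compute a rational $\varepsilon_0\in(0,1)$, independent of $k$, such that
\begin{equation}
\|h_{\mathfrak g}-h^0_{\mathfrak g}\|\leq1/12 .
\label{eq:small}\end{equation}
The quadratic form of $h$ has rational coefficients in the variables $\varphi(\xi)$ and is a polynomial of degree two in $\lambda$. Thus $h$ has the form required in Theorem~\ref{main}.

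Since $\Lambda\Lambda^*\geq2$, the spectrum of $h_{\mathfrak f}$ lies in $\{1/4\}\cup[9/4,\infty)$. The eigenspace for $1/4$ is $\Ker\Lambda$. It consists of the functions $\varphi_u$, $u\in{\cal L}$, which vanish on the molecules, equal $u$ on the sites of type $Q$, and satisfy
\begin{equation}
\varphi_u(x,\alpha,\pm)=\pm\tfrac12(R_\alpha u)(x).
\label{eq:flat}\end{equation}

\medskip
{\bf 3.}
Let us find the bound pair. We consider in ${\mathfrak g}\otimes{\mathfrak g}$ the operator
\[
{\bf h}=h_{\mathfrak g}\otimes I+I\otimes h_{\mathfrak g}+V,
\]
where $V$ is the on-site interaction at the sites of types $a,b$ only. From now on $s$ and $\Phi^0$ are placed on the molecule at $x=0$. Let $\psi\in{\mathfrak g}$ be the function with $m=0$ and $g_\alpha=\varepsilon w_\alpha$. Thus
\begin{equation}
\psi(x,\alpha,\pm)=\tfrac12\varepsilon w_\alpha(x).
\label{eq:psi}\end{equation}
We put
\[
\Phi=\Phi^0+s\otimes\psi+\psi\otimes s .
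\]
The translates $\Phi_y$, $y\in\Z^d$, of this function have disjoint supports. Indeed, on the support of $\Phi_y$ the molecule at $y$ is occupied and all other molecules are empty.

\begin{lemma}\label{pair}
The kernel of ${\bf h}$ is the closed linear span of the functions $\Phi_y$. On its orthogonal complement, ${\bf h}\geq11/6$.
\end{lemma}
\Proof
By Lemma~\ref{mol}, the operator $h'\otimes I+I\otimes h'+V$ annihilates $\Phi^0$. It also annihilates $s\otimes\psi$ and $\psi\otimes s$, because $h's=s$, $h'\psi=-\psi$ and $\psi$ vanishes on the molecules. Next, $s_a-2s_b=0$, so that $Ls=0$. Put $\zeta=L\psi=(\varepsilon Dw_\alpha)_{\alpha}$. According to (\ref{eq:M}),
\[
\Phi^0(a,\cdot)-2\Phi^0(b,\cdot)=s,
\]
and hence $(L\otimes I)\Phi^0=-\zeta\otimes s$. It follows that $(L\otimes I)\Phi=0$. By symmetry, $(I\otimes L)\Phi=0$. Thus ${\bf h}\Phi_y=0$ for all $y$.

Now fix the quasi-momentum $p$ of the pair. If $h_{\mathfrak g}$ is replaced by $h^0_{\mathfrak g}$, then the fibre operator has the simple eigenvalue $0$, and the rest of its spectrum lies in $[2,\infty)$. This follows from Lemma~\ref{mol} when the electrons share a molecule, and from $h_{\mathfrak g}^0\geq1$ otherwise. By (\ref{eq:small}) and the minimax principle, the spectrum of the fibre of ${\bf h}$ below $2-1/6$ has total multiplicity at most one. It is therefore exhausted by the eigenvalue $0$ with the eigenfunction $\sum_ye^{i\langle p,y\rangle}\Phi_y$. It remains to integrate over $p$. $\quad\Box$

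\medskip
{\bf 4.}
Let $P_\alpha$ be multiplication by the characteristic function of the set where $\xi_3$ has type $(\alpha,+)$ or $(\alpha,-)$ and coincides with $\xi_1$ or $\xi_2$. These sets are disjoint, so that $P_+=\sum_{\alpha\neq\flat}P_\alpha$ and $P_-=P_\flat$ are orthogonal projections. Since our functions vanish for $\xi_1=\xi_2$, we have
\begin{equation}
H(K)-1/4=H_0(K)+P_+-\gamma P_- .
\label{eq:dec}\end{equation}
Here $H_0(K)$ are the fibres of an operator ${\bf H}_0$, and ${\bf H}_0+1/4$ is Hamiltonian (\ref{eq:H}) with the interaction retained on the molecules only.

For $u\in{\cal L}$ we define a function satisfying (\ref{eq:K}) by
\begin{equation}
(Ju)(\xi_1,\xi_2,\xi_3)=\frac1{\sqrt2}\sum_{y\in\Z^d}e^{i\langle K,y\rangle}
\bigl(\varphi_u(\xi_1-y)\Phi_y(\xi_2,\xi_3)-\varphi_u(\xi_2-y)\Phi_y(\xi_1,\xi_3)\bigr).
\label{eq:J}\end{equation}
The two sums are orthogonal, because the first particle is in ${\mathfrak f}$ in one of them and in ${\mathfrak g}$ in the other. Hence $\|Ju\|=\|\Phi\|\,\|\varphi_u\|$. The number $\|\Phi\|^2=83+10\|\psi\|^2$ is bounded uniformly in $k$. Therefore
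\begin{equation}
\|u\|\leq\|Ju\|\leq C_1\|u\|,
\label{eq:Jn}\end{equation}
where $C_1$ depends only on the machine.

\begin{lemma}\label{gap}
For every $K$, the spectrum of $H_0(K)$ lies in $\{0\}\cup[1/2,\infty)$, and $\Ker H_0(K)=J{\cal L}$.
\end{lemma}
\Proof
Functions supported on the molecules belong to ${\mathfrak g}$. So ${\bf H}_0$ conserves the number of electrons of each spin in ${\mathfrak f}$. Let us estimate ${\bf H}_0+1/4$ in each of these sectors. We note that $h_{\mathfrak f}\geq1/4$ and $h_{\mathfrak g}\geq11/12$.

If at least two electrons are in ${\mathfrak f}$, there is no interaction, and the energy is at least $3/4$.

Suppose that all three electrons are in ${\mathfrak g}$, and replace first $h_{\mathfrak g}$ by $h_{\mathfrak g}^0$. Then the number of electrons on each molecule is conserved. By Lemma~\ref{mol}, the energy of a molecule is non-negative, and it is at least $1$ if this number is odd. Each electron outside the molecules also contributes at least $1$. Since $3$ is odd, the total energy is at least $1$. Returning to $h_{\mathfrak g}$, we obtain from (\ref{eq:small}) the bound $3/4$.

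If only the electron with spin down is in ${\mathfrak f}$, there is again no interaction, and the energy exceeds $2$.

In the last sector only one electron, with spin up, is in ${\mathfrak f}$. Antisymmetrization identifies this sector with ${\mathfrak f}\otimes({\mathfrak g}\otimes{\mathfrak g})$, and there ${\bf H}_0=\Lambda^*\Lambda\otimes I+I\otimes{\bf h}$. By Lemma~\ref{pair}, this operator vanishes on $\Ker\Lambda\otimes\Ker{\bf h}$ and is at least $11/6$ on the orthogonal complement.

Let $\Pi$ be the orthogonal projection onto the antisymmetrization of $\Ker\Lambda\otimes\Ker{\bf h}$. We have shown that
\begin{equation}
{\bf H}_0\Pi=0,\qquad{\bf H}_0\geq\tfrac12(I-\Pi).
\label{eq:gap}\end{equation}
The matrix elements of $\Pi$ decay exponentially away from the diagonal. Indeed, $\Phi$ decays exponentially, and the projection $I-\Lambda^*(\Lambda\Lambda^*)^{-1}\Lambda$ onto $\Ker\Lambda$ has an analytic symbol. Thus the fibres $\Pi(K)$ and $H_0(K)$, realized on a fixed fundamental domain, are norm continuous in $K$. So (\ref{eq:gap}) holds in every fibre.

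The range of $\Pi(K)$ consists of the antisymmetrized sums $\sum_y\varphi^{(y)}\otimes\Phi_y$, with $\varphi^{(y)}\in\Ker\Lambda$, which satisfy (\ref{eq:K}). This condition means that $\varphi^{(y)}=e^{i\langle K,y\rangle}\varphi^{(0)}(\cdot-y)$, and we arrive at (\ref{eq:J}). $\quad\Box$

\begin{lemma}\label{contact}
For all $\alpha\in{\cal A}$ and $u\in{\cal L}$,
\[
\|P_\alpha Ju\|^2=\tfrac58\varepsilon^2\|w_\alpha R_\alpha u\|^2 .
\]
\end{lemma}
\Proof
Let $\xi_1=\xi_3=(x,\alpha,\pm)$. Then $\Phi_y(\xi_1,\xi_3)=0$ for all $y$, and $\Phi_y(\xi_2,\xi_3)=0$ unless $\xi_2$ lies on the molecule at $y$. Using (\ref{eq:K}), we place $\xi_2$ on the molecule at $0$. By (\ref{eq:flat}) and (\ref{eq:psi}),
\[
(Ju)(\xi_1,\xi_2,\xi_3)=\pm\frac{\varepsilon}{4\sqrt2}\,s(\xi_2)\,w_\alpha(x)(R_\alpha u)(x).
\]
We sum the squares over $x$, the two signs and $\xi_2$. Since $\|s\|^2=5$, this gives $\frac5{16}\varepsilon^2\|w_\alpha R_\alpha u\|^2$. The set $\xi_2=\xi_3$ makes the same contribution. $\quad\Box$

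\medskip
By Lemmas~\ref{gap} and \ref{contact}, operator (\ref{eq:dec}) satisfies the assumptions of Theorem~\ref{abs} with $\kappa^2=5\varepsilon_0^2/(8k^2)$. Estimate (\ref{eq:main}) follows from (\ref{eq:E}) and (\ref{eq:Jn}). Theorem~\ref{main} is proved.

\medskip
{\bf 5.}
Let us draw the consequences. We recall (see \cite[Chapter IV]{So}) that, for the standard enumeration, the set $\{k:W_k\neq\emptyset\}$ is $\Sigma_1$-complete and the set $\{k:|W_k|=\infty\}$ is $\Pi_2$-complete. In particular, the first set is not recursive, and neither the second set nor its complement is recursively enumerable.

\begin{corollary}\label{cor}
Let $d\geq3$. Take the model of Theorem~$\ref{main}$ for a universal machine and $\gamma=1/216$. Denote by $N(k)$ the number of its bound states for $\lambda=1/k$. Then:

$1^0$ The set $\{k:N(k)>0\}$ is $\Sigma_1$-complete, and the set $\{k:N(k)=\infty\}$ is $\Pi_2$-complete.

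$2^0$ There is no computable function $\beta$ such that $N(k)\leq\beta(k)$ whenever $N(k)<\infty$.

$3^0$ For every computable function $\omega:\N\to\N$ there is $k$ such that $N(k)=\infty$ and
\[
0<1/4-E_j(K)\leq C\,4^{-\omega(j)}\qquad\text{for all $j$ and $K$}.
\]
\end{corollary}
\Proof
Part $1^0$ follows from the equality $N(k)=|W_k|$. If $\beta$ existed, then $W_k$ would be infinite exactly when $|W_k|>\beta(k)$. The last condition is recursively enumerable, which is a contradiction. To prove $3^0$, choose $k\geq1$ such that $W_k$ consists of the numbers $n_j=j+\omega(1)+\cdots+\omega(j)$, $j\geq1$. Then $l_j\geq n_j\geq\omega(j)$, and we can use (\ref{eq:main}). $\quad\Box$

\medskip
By part $1^0$, no system of sufficient conditions, each verifiable by a finite computation, can cover all cases of finite discrete spectrum. The same is true for infinite discrete spectrum. For example, for one value of $k$ the Efimov effect in our model is equivalent to the twin prime conjecture. For another, the absence of bound states is equivalent to the consistency of Zermelo--Fraenkel set theory.

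In the plane, we combine Theorem~\ref{main} for $k=1$ with part $2^0$ of Lemma~\ref{minsky}.

\begin{corollary}
Let $d=2$. No algorithm, given $F$ and rational $h$ and $U$, distinguishes the operators $H(0)$ without bound states from those with infinitely many bound states.
\end{corollary}

\section{The Friedrichs model and particles in $\R^d$}

{\bf 1.}
In this section $d\geq3$ and the machine is universal. We number its states by $1,\ldots,r$. For $c=(q,x)\in Q\times\Z^d$ and $p\in\R^d$, put
\[
\nu(c)=((2r+1)x_1+q,x_2,\ldots,x_d),\qquad\theta_p(c)=\cos\langle\nu(c),p\rangle .
\]
The vectors $\pm\nu(c)$ are all different and non-zero. Let $\epsilon_\alpha=1$ for $\alpha\neq\flat$ and $\epsilon_\flat=-1/50$. For $\lambda=1/k$ we define the real symmetric kernel
\begin{equation}
t_\lambda(p,p')=\eta\lambda^2\sum_{\alpha\in{\cal A}}\epsilon_\alpha\sum_{x\in\Z^d}w_\alpha(x)^2(R_\alpha\theta_p)(x)(R_\alpha\theta_{p'})(x).
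\label{eq:t}\end{equation}
The sums over $x$ reduce to geometric series and their derivatives. So $t_\lambda$ is a rational function of $e^{ip_j},e^{ip'_j}$ without real poles. Since $\lambda w_\alpha$ is affine in $\lambda$, it is also a quadratic polynomial in $\lambda$. We fix a rational $\eta>0$ such that $|t_\lambda|\leq1/2$ for all $k$. All coefficients of $t_\lambda$ are then rational.

\begin{proposition}\label{fr}
Let $\Delta\geq0$ be a bounded continuous function, and let $b$ be a real continuous function with compact support. Suppose that $\Delta=0$ and $b>0$ on a closed cube $\Omega$ with side $2\pi$ and edges parallel to the axes. Consider in $L_2(\R^d)$ the operator
\begin{equation}
v(p)\mapsto\Delta(p)v(p)+b(p)\int\bigl(t_\lambda(p,p')+\sigma\bigr)b(p')v(p')\,dp',\qquad\lambda=1/k .
\label{eq:Fr}\end{equation}
Its essential spectrum begins at $0$. It has $|W_k|$ negative eigenvalues if $\sigma\geq0$, and $|W_k|+1$ negative eigenvalues if $\sigma<0$.
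\end{proposition}
\Proof
The first assertion holds because the integral operator is compact. Put
\[
z=\int bv\,dp,\qquad u(c)=\int b(p)v(p)\theta_p(c)\,dp .
\]
The quadratic form of (\ref{eq:Fr}) equals
\begin{equation}
(\Delta v,v)+\sigma|z|^2+\eta\lambda^2\bigl(\|Au\|^2-\tfrac1{50}\|Bu\|^2\bigr).
\label{eq:form}\end{equation}
The functions $1$ and $p\mapsto\theta_p(c)$ are mutually orthogonal on every period cube, and the latter have equal norms. Hence the map $v\mapsto(z,u)\in\C\oplus{\cal L}$ is bounded, and its restriction to $L_2(\Omega)$ is surjective. The first term in (\ref{eq:form}) is non-negative and vanishes on $L_2(\Omega)$. Therefore the maximal dimension of a negative subspace is the same for (\ref{eq:form}) and for the sum of its last two terms on $\C\oplus{\cal L}$.

By Lemma~\ref{upper}, $\|Au\|^2-\frac1{50}\|Bu\|^2\geq-\frac1{25}\|Gu\|^2$. By Lemma~\ref{lower}, this form is negative definite on the span of the functions $u_n$. So its negative subspaces have maximal dimension $|W_k|$. The term $\sigma|z|^2$ adds one dimension exactly when $\sigma<0$. $\quad\Box$

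\medskip
{\bf 2.}
Operator (\ref{eq:Fr}) arises from three identical spinless particles in $\R^d$ with the usual kinetic energy. Below, the upper sign refers to bosons and the lower sign to fermions. We fix the total momentum to be zero and work on the plane $p_1+p_2+p_3=0$, where now $p_j\in\R^d$. The measure $dp_1dp_2$ on this plane is invariant under permutations.

Let $\Omega=[2\pi,4\pi]^d$. Choose, once and for all, non-negative functions $\chi,\rho\in C_0^\infty(\R^d)$ supported in the half-space where the first coordinate is positive. We require that
\begin{equation}
\rho\leq1,\qquad\rho=1\ \text{ and }\ \chi>0\ \text{ on }\Omega,\qquad\sum_{n\in\Z^d}\chi^2(p+2\pi n)=(2\pi)^{-d}.
\label{eq:chi}\end{equation}
Put ${\cal E}=1+p_1^2+p_2^2+p_3^2$ and
\[
\phi(p,p')=\chi(p')\bigl(1\mp t_\lambda(p,p')\bigr)^{1/2},\qquad
y=2^{-1/2}\rho(p_1)\bigl(\phi(p_1,p_2)\pm\phi(p_1,p_3)\bigr).
\]
Substituting $p_1=-p_2-p_3$, we regard $g={\cal E}^{1/2}y$ as a function of $(p_2,p_3)$. It belongs to $C_0^\infty(\R^{2d})$. The interaction of particles $2$ and $3$ is
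\begin{equation}
(V_{23}\Psi)(p_2,p_3)=-g(p_2,p_3)\int g(p',p_2+p_3-p')\Psi(p',p_2+p_3-p')\,dp' .
\label{eq:V}\end{equation}
This is a translation-invariant attractive two-particle operator. It has rank at most one for each value of the momentum $p_2+p_3$ of the pair. It depends on this momentum, so it is not Galilean invariant. The operators $V_{12}$ and $V_{13}$ are obtained by permutations.

\begin{theorem}\label{cont}
Let $d\geq3$ and $\lambda=1/k$. Consider the operator
\[
H=p_1^2+p_2^2+p_3^2+V_{12}+V_{13}+V_{23}
\]
on symmetric or antisymmetric functions. Its essential spectrum begins at $-1$. The number of its eigenvalues below $-1$ equals $|W_k|+1$ for bosons and $|W_k|$ for fermions. In both cases, the set of $k$ for which the Efimov effect occurs is $\Pi_2$-complete.
\end{theorem}
\Proof
We use the standard reduction of a separable interaction to an operator in the momentum of the third particle (cf.\ \cite{S,ALM}). Let $(Yv)(p_1,p_2,p_3)=y\,v(p_1)$ for $v\in L_2(\R^d)$. Then $V_{23}=-{\cal E}^{1/2}YY^*{\cal E}^{1/2}$. Denote by $P$ the projection onto the symmetric or antisymmetric functions. On its range,
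\[
H+1={\cal E}^{1/2}(I-Z){\cal E}^{1/2},\qquad Z=3PYY^*P .
\]
The non-zero spectrum of $Z$ coincides, with multiplicities, with that of $3Y^*PY$. Let $\pi_{ij}$ be the transposition of two particles. Since $\pi_{23}Y=\pm Y$, we have
\[
3Y^*PY=Y^*Y\pm2Y^*\pi_{12}Y .
\]

The first coordinates of $p_1,p_2,p_3$ cannot all be positive. Hence the two terms of $y$ have disjoint supports. By (\ref{eq:chi}), the integral $\int\chi^2(p)e^{i\langle n,p\rangle}dp$ equals $1$ for $n=0$ and vanishes for other $n\in\Z^d$. Since $\nu(c)\neq0$, this gives $\int\phi(p,p')^2dp'=1$. Thus $Y^*Y=\rho^2$.

Similarly, $\chi(-p-p')=0$ if $\rho(p)\rho(p')\neq0$. So the kernel of $2Y^*\pi_{12}Y$ is
\[
\rho(p)\rho(p')\phi(p,p')\phi(p',p)=b(p)\bigl(1\mp t_\lambda(p,p')\bigr)b(p'),\qquad b=\rho\chi .
\]
Consequently, $I-3Y^*PY$ is operator (\ref{eq:Fr}) with $\Delta=1-\rho^2$ and $\sigma=\mp1$. By Proposition~\ref{fr}, the essential spectrum of $I-Z$ begins at $0$, and $I-Z$ has the stated number of negative eigenvalues.

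Finally, let ${\cal O}$ be a bounded permutation-invariant set containing the support of $y$. The functions supported in ${\cal O}$ form a reducing subspace for $Z$ and $H$. On its orthogonal complement $Z=0$ and $H\geq0$. On the subspace itself, ${\cal E}^{1/2}$ is bounded and has a bounded inverse. By the minimax principle, $H+1$ and $I-Z$ have the same number of negative eigenvalues, and the essential spectrum of $H+1$ also begins at $0$. $\quad\Box$

\begin{thebibliography}{99}

\bibitem{ALM} S. Albeverio, S. N. Lakaev, Z. I. Muminov, Schr\"odinger operators on lattices. The Efimov effect and discrete spectrum asymptotics, Ann. Henri Poincar\'e {\bf 5} (2004), 743--772.

\bibitem{BCLP} J. Bausch, T. S. Cubitt, A. Lucia, D. Perez-Garcia, Undecidability of the spectral gap in one dimension, Phys. Rev. X {\bf 10} (2020), 031038.

\bibitem{CH} M. J. Colbrook, A. C. Hansen, The foundations of spectral computations via the Solvability Complexity Index hierarchy, arXiv:1908.09592.

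\bibitem{CPW} T. S. Cubitt, D. Perez-Garcia, M. M. Wolf, Undecidability of the spectral gap, Nature {\bf 528} (2015), 207--211.

\bibitem{E} V. Efimov, Energy levels arising from resonant two-body forces in a three-body system, Phys. Lett. B {\bf 33} (1970), 563--564.

\bibitem{F} L. D. Faddeev, On the Friedrichs model in the theory of perturbations of the continuous spectrum, Trudy Mat. Inst. Steklov {\bf 73} (1964), 292--313.

\bibitem{Ga} D. Gamarnik, On deciding stability of constrained homogeneous random walks and queueing systems, Math. Oper. Res. {\bf 27} (2002), 272--293.

\bibitem{Gr} {\L}. Grabowski, Vanishing of $l^2$-cohomology as a computational problem, arXiv:1202.1162.

\bibitem{G} D. K. Gridnev, Three resonating fermions in flatland: proof of the super Efimov effect and the exact discrete spectrum asymptotics, J. Phys. A {\bf 47} (2014), 505204.

\bibitem{I} M. Iskin, Three-body problem in a multiband Hubbard model, arXiv:2201.13139.

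\bibitem{KSV} A. Yu. Kitaev, A. H. Shen, M. N. Vyalyi, {\it Classical and quantum computation}, Amer. Math. Soc., 2002.

\bibitem{L1} S. N. Lakaev, The Efimov effect in a system of three identical quantum particles, Funct. Anal. Appl. {\bf 27} (1993), 166--175.

\bibitem{L2} S. N. Lakaev, Efimov effect in an internal spectral gap of a three-particle lattice Hamiltonian, arXiv:2610.26284.

\bibitem{Li} E. H. Lieb, The Hubbard model: some rigorous results and open problems, arXiv:cond-mat/9311033.

\bibitem{Ma} D. C. Mattis, The few-body problem on a lattice, Rev. Mod. Phys. {\bf 58} (1986), 361--379.

\bibitem{Mi} M. L. Minsky, {\it Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem{Mo} A. I. Mogilner, Hamiltonians in solid-state physics as multiparticle discrete Schr\"odinger operators: problems and results, Adv. Soviet Math. {\bf 5} (1991), 139--194.

\bibitem{OS} G. Orso, M. Singh, Pairs, trimers and BCS-BEC crossover near a flat band: the sawtooth lattice, arXiv:2112.10188.

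\bibitem{So} R. I. Soare, {\it Recursively enumerable sets and degrees}, Springer, 1987.

\bibitem{S} A. V. Sobolev, The Efimov effect. Discrete spectrum asymptotics, Comm. Math. Phys. {\bf 156} (1993), 101--126.

\bibitem{T} H. Tasaki, The Hubbard model: introduction and selected rigorous results, arXiv:cond-mat/9512169.

\bibitem{Y1} D. R. Yafaev, On the theory of the discrete spectrum of the three-particle Schr\"odinger operator, Math. USSR Sb. {\bf 23} (1974), 535--559.

\bibitem{Y2} D. R. Yafaev, On the finiteness of the discrete spectrum of the three-particle Schr\"odinger operator, Theor. Math. Phys. {\bf 25} (1975), 1065--1072.

\bibitem{Y3} D. R. Yafaev, The discrete spectrum in the singular Friedrichs model, arXiv preprint, June 1998.

\end{thebibliography}

\end{document}
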